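# A short proof of the Mityagin–Sobolev eigenvalue asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Sobolev found the two-term asymptotics, as $\beta\to0$, of the top eigenvalue of the integral operator with kernel $\pi^{-1}(1+(x-y)^2+\beta^2\Theta(x,y))^{-1}$, and the limit of its rescaled eigenfunction. We give an elementary proof. It rests on one exact identity for the quadratic form, dominated convergence, Fatou's lemma, and averaging over short intervals. It needs weaker hypotheses than the original. With the min–max principle it also proves their conjecture on the other eigenvalues.

## 1. Introduction

### Setting

Let $\gamma>0$. Let $\Theta:\mathbb R^2\to[0,\infty)$ be measurable, bounded above and below by positive constants on the unit circle, and such that
$$
\Theta(x,y)=\Theta(y,x),\qquad \Theta(tx,ty)=t^\gamma\Theta(x,y)\quad(t>0).
$$
Put $\theta(x)=\Theta(x,x)$. Our only regularity assumption is
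$$
\lim_{t\to1}\Theta(t,1)=\Theta(1,1),\qquad \lim_{t\to-1}\Theta(t,-1)=\Theta(-1,-1). \tag{1}
$$
For $\beta>0$, let $K_\beta$ be the operator on $L^2(\mathbb R)$ with kernel
$$
K_\beta(x,y)=\frac1\pi\,\frac1{1+(x-y)^2+\beta^2\Theta(x,y)}.
$$
Let $A=|D_x|+\theta/2$ be the self-adjoint operator associated with the closed form
$$
\int|\xi|\,|\hat u(\xi)|^2\,d\xi+\frac12\int\theta\,|u|^2\,dx,
\qquad u\in Q:=H^{1/2}(\mathbb R)\cap L^2(\mathbb R,|x|^\gamma dx), \tag{2}
$$
where $\hat u$ is the unitary Fourier transform. This is the model operator of [MS]: that operator is the unique self-adjoint extension of $|D_x|+\theta/2$ from $C_0^\infty(\mathbb R)$, and $A$ is such an extension.

The operator $K_\beta$ is compact, and $A$ has discrete spectrum. Write $M_1(\beta)\ge M_2(\beta)\ge\dots$ for the positive eigenvalues of $K_\beta$ and $\lambda_1\le\lambda_2\le\dots$ for the eigenvalues of $A$, counted with multiplicity. Both $M_1(\beta)$ and $\lambda_1$ are simple and have nonnegative normalized eigenfunctions, denoted $\Psi_\beta$ and $\phi_1$. These standard facts are reproved in Section 4.

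Throughout,
$$
\alpha=\beta^{2/(\gamma+1)}.
$$

**Theorem 1.** *As $\beta\to0$,*
$$
\frac{1-M_1(\beta)}{\alpha}\to\lambda_1,
\qquad\text{and}\qquad
\alpha^{-1/2}\Psi_\beta(\cdot/\alpha)\to\phi_1\ \text{ in }L^2(\mathbb R).
$$

**Theorem 2.** *Fix $j\ge1$. For small $\beta$ the operator $K_\beta$ has at least $j$ positive eigenvalues, and $(1-M_j(\beta))/\alpha\to\lambda_j$ as $\beta\to0$.*

### Previous results

The case $\Theta=(x^2+y^2)^2$ comes from a model of superconductivity due to Krotkov and Chubukov [KC]. For $\Theta=(x^2+y^2)^{\gamma/2}$, Mityagin [M] obtained the bounds $c\alpha\le1-M_1(\beta)\le C\alpha$.

Mityagin and Sobolev [MS, Theorem 1] proved Theorem 1 for $\gamma\ge1$, assuming that the limits in (1) hold at a Lipschitz rate. They stated Theorem 2 as a conjecture [MS, §6.1]. To my knowledge, theirs is the only earlier proof of Theorem 1, and the conjecture has not been proved before.

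Analogues of Theorem 2 are known for other operators. Widom [W] treated truncated convolutions. Sobolev [S] treated products $V(x)a(\alpha D)V(x)$. Rybalko and Rybalko [RR] treated convolution-type operators with rapidly decaying kernels, for which the model operator is a harmonic oscillator. These results do not cover $K_\beta$.

### What is new

The main contribution is a simpler proof of Theorem 1. The proof in [MS] takes ten lemmas and a corollary. The table shows what becomes of its steps.

| Step in [MS] | Here |
|---|---|
| Replace $\Theta(x,y)$ by $\Theta(x,x)$ and bound the error in operator norm | Not needed |
| Expand the resulting pseudodifferential symbol and bound the remainder by Cordes' theorem [C] | Dominated convergence in one scalar integral |
| Prove a weighted bound for the eigenfunction | Not needed |
| Localize the eigenfunction in space and frequency using its positivity, then upgrade weak to norm convergence | The single inequality (7) |
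| Pass to the limit in the eigenvalue equation | Fatou's lemma |
| Show that $e^{-tA}$ improves positivity | Compare $u$ with its absolute value |

The simpler argument also proves more. It allows every $\gamma>0$, replaces the Lipschitz condition by (1), and gives Theorem 2. It uses only textbook measure theory and spectral theory, and no result from the papers above.

The idea is to split the form of $I-K_\beta$ exactly into a jump part and a killing part. This is the Beurling–Deny decomposition from the theory of Dirichlet forms [FOT]. After rescaling, both parts have nonnegative coefficients that converge pointwise, so no remainder has to be estimated.

The variational scheme is the usual one of $\Gamma$-convergence (see [Mo], and [RR] for a related use). A different splitting into two nonnegative forms, based on the product structure of the operator, appears in [S]. Compactness by local averaging is the standard proof of the fractional Rellich theorem [DPV, §7].

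## 2. The identity

All our operators commute with complex conjugation, so we work with real functions. Norms and inner products are those of $L^2(\mathbb R)$. The positive constants $c,C$ depend only on $\Theta$.

The assumptions on $\Theta$ give, for all real $x$ and $h$,
$$
c|x|^\gamma\le\Theta(x,x+h)\le C(|x|^\gamma+|h|^\gamma),
\qquad \lim_{y\to x}\Theta(x,y)=\theta(x). \tag{3}
$$
For $x\ne0$ the limit follows from (1), since $\Theta(x,y)=|x|^\gamma\Theta(y/|x|,\operatorname{sgn}x)$. For $x=0$ it follows from the upper bound.

Let $U_\alpha$ be the unitary map $u\mapsto\alpha^{-1/2}u(\cdot/\alpha)$, and put $B_\alpha=U_\alpha K_\beta U_\alpha^*$. Since $\beta^2=\alpha^{\gamma+1}$, the kernel of $B_\alpha$ is $\alpha J_\alpha$, where
$$
J_\alpha(x,y)=\frac1\pi\,\frac1{\alpha^2+(x-y)^2+\alpha^3\Theta(x,y)}.
$$
Put $V_\alpha(x)=\alpha^{-1}-\int J_\alpha(x,y)\,dy$, and define
$$
q_\alpha[u]=\frac12\iint J_\alpha(x,y)\,\bigl(u(x)-u(y)\bigr)^2\,dx\,dy+\int V_\alpha(x)\,u(x)^2\,dx. \tag{4}
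$$
Expanding the square and using the symmetry of $J_\alpha$, we get
$$
q_\alpha[u]=\frac{\|u\|^2-(B_\alpha u,u)}{\alpha},\qquad u\in L^2(\mathbb R),\ \alpha>0. \tag{5}
$$
All the integrals converge absolutely, because $\int J_\alpha(x,y)\,dy\le\alpha^{-1}$.

In the definition of $V_\alpha$, substitute $y=x+\alpha t$ and use $1=\frac1\pi\int\frac{dt}{1+t^2}$. This gives
$$
V_\alpha(x)=\frac1\pi\int\frac{\Theta(x,x+\alpha t)}{1+t^2+\alpha\,\Theta(x,x+\alpha t)}\;\frac{dt}{1+t^2}. \tag{6}
$$

The formula for $J_\alpha$ and formula (6) make sense at $\alpha=0$. Since $\int(1+t^2)^{-2}dt=\pi/2$, they give
$$
J_0(x,y)=\frac1{\pi(x-y)^2},\qquad V_0(x)=\frac{\theta(x)}2.
$$
Define $q_0:L^2(\mathbb R)\to[0,\infty]$ by (4). By Plancherel's theorem,
$$
\frac1{2\pi}\iint\frac{(u(x+h)-u(x))^2}{h^2}\,dx\,dh
=\int|\hat u(\xi)|^2\int\frac{1-\cos h\xi}{\pi h^2}\,dh\,d\xi
=\int|\xi|\,|\hat u(\xi)|^2\,d\xi.
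$$
So **$q_0$ is exactly the form (2) of $A$**, and it is finite precisely on $Q$. It remains to let $\alpha\to0$ in (4).

## 3. Passing to the limit

**Lemma 1.**

1. *We have $0\le V_\alpha(x)\le C(1+|x|^\gamma)$, and $V_\alpha(x)\to V_0(x)$ for every $x$ as $\alpha\to0$.*
2. *For every $N>0$ there is a positive integer $R$ such that $\inf_{|x|\ge R}V_\alpha(x)\ge N$ for all sufficiently small $\alpha\ge0$.*

*Proof.* Let $F$ be the first fraction under the integral in (6), and let $p=\gamma/(\gamma+1)<1$. If $\alpha|t|^p\ge1$, then $F\le1/\alpha\le|t|^p$. Otherwise $|\alpha t|^\gamma\le|t|^{(1-p)\gamma}=|t|^p$, and we use $F\le\Theta(x,x+\alpha t)$ and (3). In both cases
$$
0\le F\le C(|x|^\gamma+|t|^p).
$$
The right side is integrable against $dt/(1+t^2)$. Part 1 follows from this bound, (3) and dominated convergence.

The function $s\mapsto s/(1+t^2+\alpha s)$ is increasing on $[0,\infty)$. Hence, by (3),
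$$
\inf_{|x|\ge R}V_\alpha(x)\ge\frac1\pi\int\frac{cR^\gamma}{1+t^2+\alpha cR^\gamma}\,\frac{dt}{1+t^2}
\;\longrightarrow\;\frac{cR^\gamma}2\qquad(\alpha\to0).
$$
For part 2, choose $R$ with $cR^\gamma/2>N$. ∎

**Lemma 2.** *Let $\alpha_n\ge0$ and $\alpha_n\to0$.*

*(a) If $u\in Q$, then $q_{\alpha_n}[u]\to q_0[u]$.*

*(b) If $u_n\to u$ in $L^2$, then $q_0[u]\le\liminf q_{\alpha_n}[u_n]$.*

*(c) If $\|u_n\|\le1$ and $q_{\alpha_n}[u_n]\le E<\infty$ for all $n$, then $(u_n)$ has a subsequence converging in $L^2$.*

*Proof.* (a) We have $0\le J_\alpha\le J_0$, and $J_\alpha\to J_0$ off the diagonal. By this and Lemma 1(1), dominated convergence applies to both terms of (4).

(b) Pass to a subsequence along which $q_{\alpha_n}[u_n]$ tends to its lower limit and $u_n\to u$ almost everywhere. Apply Fatou's lemma to both terms of (4).

(c) Fix a positive integer $N$ and take $R$ from Lemma 1(2). Cut $[-R,R]$ into intervals $I$ of length $1/N$. Let $Pu$ equal the mean of $u$ on each $I$, and $0$ outside $[-R,R]$. Then $P$ is an orthogonal projection of finite rank.

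Since $\Theta$ is bounded on $[-R,R]^2$ and $\pi<4$, for all small $\alpha\ge0$ we have $J_\alpha\ge N^2/4$ on every square $I\times I$. For all small $\alpha\ge 0$ we also have $V_\alpha\ge N$ outside $[-R,R]$. For such $\alpha$ and every $u\in L^2$, the usual formula for the variance gives
$$
\|u-Pu\|^2=\sum_I\frac N2\iint_{I\times I}\bigl(u(x)-u(y)\bigr)^2dx\,dy+\int_{|x|>R}u^2\,dx\;\le\;\frac4N\,q_\alpha[u]. \tag{7}
$$
So all but finitely many $u_n$ lie within distance $2\sqrt{E/N}$ of the unit ball of the finite-dimensional space $\operatorname{ran}P$. As $N$ is arbitrary, the set $\{u_n\}$ is totally bounded. ∎

## 4. Proof of Theorem 1

We first check the standard facts used in stating the theorem.

**Discreteness of the spectra.** The kernel $\mathbf 1_{|x|\le R}K_\beta(x,y)$ is square integrable. The rest of the kernel is at most $\pi^{-1}(1+c\beta^2R^\gamma+(x-y)^2)^{-1}$. By Young's inequality it defines an operator of norm at most $(1+c\beta^2R^\gamma)^{-1/2}$, which tends to $0$ as $R\to\infty$. Hence $K_\beta$ is compact. It has a positive eigenvalue, because $(K_\beta u,u)>0$ for nonzero $u\ge0$.

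Lemma 2(c) with $\alpha_n=0$ says that the form domain of $A$ embeds compactly in $L^2$. Hence $A$ has discrete spectrum.

By (5) and the Rayleigh principle, the minimum $e(\alpha)=\min_{\|u\|=1}q_\alpha[u]$ therefore exists for each $\alpha\ge0$, and
$$
e(0)=\lambda_1,\qquad e(\alpha)=\frac{1-M_1(\beta)}\alpha\quad(\alpha>0).
$$
The minimizers are the corresponding normalized eigenfunctions of $A$ and of $B_\alpha$.

**Uniqueness of the minimizer.** Let $u$ be a minimizer for some $\alpha\ge0$. By (4),
$$
0\ge q_\alpha[u]-q_\alpha[\,|u|\,]=\iint J_\alpha(x,y)\bigl(|u(x)u(y)|-u(x)u(y)\bigr)\,dx\,dy.
$$
Since $J_\alpha>0$, we get $u(x)u(y)\ge0$ almost everywhere, so $u\ge0$ or $u\le0$. In particular, no minimizer is orthogonal to $e^{-x^2}$, so the eigenspace is one-dimensional. Thus there is exactly one nonnegative minimizer. It is $\phi_1$ for $\alpha=0$, and $\psi_\alpha:=U_\alpha\Psi_\beta$ for $\alpha>0$.

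**Convergence.** Let $\alpha_n>0$ and $\alpha_n\to0$. By Lemma 2(a),
$$
q_{\alpha_n}[\psi_{\alpha_n}]=e(\alpha_n)\le q_{\alpha_n}[\phi_1]\to\lambda_1.
$$
By Lemma 2(c), after passing to a subsequence, $\psi_{\alpha_n}\to\psi$ in $L^2$. Clearly $\|\psi\|=1$ and $\psi\ge0$. By Lemma 2(b),
$$
\lambda_1\le q_0[\psi]\le\liminf e(\alpha_n)\le\limsup e(\alpha_n)\le\lambda_1.
$$
So $e(\alpha_n)\to\lambda_1$, and $\psi$ is a nonnegative minimizer of $q_0$, that is, $\psi=\phi_1$.

Every sequence $\alpha_n\to0$ has such a subsequence. Hence $e(\alpha)\to\lambda_1$ and $\psi_\alpha\to\phi_1$ in $L^2$ as $\alpha\to0$. ∎

## 5. Proof of Theorem 2

Lemma 2 does not require the functions to be positive, so it applies to the other eigenfunctions as well. Write $e_j(\alpha)=(1-M_j(\beta))/\alpha$.

**Upper bound.** Let $S$ be the unit sphere in the span of $j$ orthonormal eigenfunctions of $A$ belonging to $\lambda_1,\dots,\lambda_j$. By Lemma 2(a) and polarization, the $j\times j$ matrix of $q_\alpha$ on this span converges to that of $q_0$. Hence
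$$
m_\alpha:=\max_{u\in S}q_\alpha[u]\to\lambda_j.
$$
By (5), for small $\alpha$ we have $(B_\alpha u,u)\ge1-\alpha m_\alpha>0$ on $S$. By the max–min principle, $B_\alpha$ has at least $j$ positive eigenvalues, and $M_j(\beta)\ge1-\alpha m_\alpha$. Thus $\limsup_{\alpha\to0}e_j(\alpha)\le\lambda_j$.

**Lower bound.** Choose $\alpha_n\to0$ with $e_j(\alpha_n)\to\ell:=\liminf_{\alpha\to0}e_j(\alpha)$. Let $u_{1,n},\dots,u_{j,n}$ be orthonormal eigenfunctions of $B_{\alpha_n}$ for its $j$ largest eigenvalues. By (5), $q_{\alpha_n}\le e_j(\alpha_n)$ on the unit sphere of their span.

By Lemma 2(c), after passing to a subsequence, $u_{k,n}\to u_k$ in $L^2$ for $k=1,\dots,j$. The limits are orthonormal. For every unit vector $(a_k)\in\mathbb R^j$, Lemma 2(b) gives
$$
q_0\Bigl[\sum_ka_ku_k\Bigr]\le\liminf_{n\to\infty}q_{\alpha_n}\Bigl[\sum_ka_ku_{k,n}\Bigr]\le\ell.
$$
So $q_0\le\ell$ on the unit sphere of a $j$-dimensional subspace of $Q$. The min–max principle for $A$ gives $\lambda_j\le\ell$. ∎

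**Remark.** Condition (1) cannot simply be dropped. Doubling $\Theta$ on the line $x=y$ preserves the other assumptions and does not change the operator $K_\beta$. But it doubles $\theta$, which by scaling multiplies every $\lambda_j$ by $2^{1/(\gamma+1)}$.

## References

[C] H. O. Cordes, *On compactness of commutators of multiplications and convolutions, and boundedness of pseudodifferential operators*, J. Funct. Anal. 18 (1975), 115–131.

[DPV] E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.

[FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, de Gruyter, 1994.

[KC] P. Krotkov, A. V. Chubukov, *Theory of non-Fermi liquid and pairing in electron-doped cuprates*, Phys. Rev. B 74 (2006), 014509.

[M] B. Mityagin, *An anisotropic integral operator in high temperature superconductivity*, Israel J. Math. 181 (2011), 1–28; arXiv:0803.3159.

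[MS] B. S. Mityagin, A. V. Sobolev, *A family of anisotropic integral operators and behavior of its maximal eigenvalue*, J. Spectr. Theory 1 (2011), 443–460; arXiv:1106.0127.

[Mo] U. Mosco, *Composite media and asymptotic Dirichlet forms*, J. Funct. Anal. 123 (1994), 368–421.

[RR] V. Rybalko, A. Rybalko, *Short scale asymptotics in nonlocal spectral problems*, arXiv:2610.13513 (2026).

[S] A. V. Sobolev, *Extreme eigenvalues of an integral operator*, J. Spectr. Theory 9 (2019), 227–241; arXiv:1609.02052.

[W] H. Widom, *Extreme eigenvalues of translation kernels*, Trans. Amer. Math. Soc. 100 (1961), 252–262.
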